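\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{\textsc{Explosion of branching Brownian motion\\ with an arbitrary branching rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian particle which splits at a position-dependent rate $V$ may have infinitely many descendants after a finite time. It\^o and McKean showed that, for $V(x)=|x|^p$, this happens exactly when $p>2$. We give the necessary and sufficient condition for every locally bounded $V$ and in every dimension. On the line, or when $V$ grows at most exponentially, it reads $\int^\infty\Lambda(r)^{-1/2}\dd r<\infty$, where $\Lambda(r)$ is the principal eigenvalue of $\Delta+V$ in the ball of radius $r$. In general, sets of very small capacity must first be discarded. We also prove that explosion is always local: immediately afterwards, every open set contains infinitely many particles. This settles uniqueness for the associated Fisher--KPP equation. The method also determines when the particle system behind the parabolic Anderson model explodes. The proof combines a spine decomposition of truncated processes with a weighted energy estimate.
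\end{abstract}

\noindent\emph{\textbf{Keywords:} Branching Brownian motion, explosion, principal eigenvalue, spine decomposition, Fisher--KPP equation}

\medskip
\noindent\emph{\textbf{AMS subject classifications:}} 60J80, 60J65, 35K57, 60K37

\section{Introduction}

Think of a population whose members wander at random and reproduce at a rate which depends on their location. If some regions are much more fertile than others, a few individuals find them and multiply there, and their offspring go on to find better regions still. This runaway may be completed in finite time, in which case the population is said to explode.

To be specific, fix a locally bounded Borel function $V:\R^d\to[0,\infty)$, and let particles move as independent Brownian motions and split in two at rate $V$. There are two basic questions. For which $V$ does the system explode? When it does, do the particles accumulate only at infinity, or is the explosion \emph{local}, meaning that bounded sets contain infinitely many of them?

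The first question goes back to It\^o and McKean \cite[Section 5.14]{IM}, who answered it for $V(x)=|x|^p$ on the line. The general theory of Ikeda, Nagasawa and Watanabe \cite{INW} and Savits \cite{Sav} reformulates it as a uniqueness problem for a nonlinear equation, and provides sufficient conditions. Later sharp results concern regular rates, mostly powers. See Harris and Harris \cite{HH}, Bocharov and Harris \cite{BH} for random walks, and Engl\"ander and Pinsky \cite{EP} for related semilinear equations. To the best of our knowledge, no criterion for a general rate was known, even for $d=1$. First moments do not decide the matter, since for $p=2$ the mean population blows up while the population remains finite. The same gap exists for i.i.d.\ rates on $\Z^d$. There, G\"artner and Molchanov \cite{GM} determined when the mean is finite, and the study of the particle system by Ortgiese and Roberts \cite{OR} takes place within that regime.

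We answer both questions for every $V$. The criterion is an integral test which involves only the linear operator $\Delta+V$, and local explosion always follows global explosion without delay. The latter fact contrasts with the corresponding problem for survival, where the relation between the local and global notions depends on the dimension; see \cite{MT,RT}.

Our starting point is the argument by which Bertoin and Stephenson \cite{BS} proved local explosion for self-similar growth-fragmentations. They truncate the process, tilt it by an additive martingale which is bounded in $L^p$, and deduce that each of many subpopulations has a fair chance of reaching a given target. Self-similarity allows them to use one truncation for all scales. Here we need a new truncation at each scale, and an arbitrary $V$ gives no control on the resulting martingales. We therefore let the truncation be determined by its own eigenfunction, which makes the $L^2$ bound universal. For the converse, we show by an energy estimate that no other route to explosion is essentially faster.

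Several other ideas are borrowed. Spines are due to Chauvin and Rouault \cite{CR} and Lyons, Pemantle and Peres \cite{LPP}, and were combined with eigenfunctions in balls by Engl\"ander and Kyprianou \cite{EK}. Hopping from one favourable region to the next appears in \cite{OR}, and in a non-spatial form in \cite{ADGO}. The energy method is modelled on Grigor'yan's treatment of T\"acklind's uniqueness class \cite{Gri}. Discarding sets of small capacity is familiar from Molchanov's criterion for discreteness of the spectrum \cite{MS}.

Section 2 sets up the notation and ends with the statements. Section 3 contains the three tools: truncation, tilting, and the energy estimate. They are assembled in Section 4, and Section 5 deals with the corollaries and the lattice.

\section{Preliminaries, notation, and main result}

We write $B_r$ for the open ball with centre $0$ and radius $r$. Integrals with no indicated domain are over $\R^d$.

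\subsection{The particle system and the Fisher--KPP equation}

Particles are indexed by the infinite binary tree. Under $\pr_x$, the ancestor is born at $x$ at time $0$. Each particle follows a Brownian motion with generator $\Delta$, dies at rate $V(y)$ when it is at $y$, and is then replaced by two children. Every particle has finitely many ancestors, so the system is defined at all times, whether or not it explodes, and it has the branching property. Let $N_t(A)$ be the number of particles located in $A$ at time $t$. Starting from a particle and always following the first child, we obtain its \emph{leftmost line}. As $V$ is locally bounded, this is a Brownian path defined for all times.

The \emph{explosion time} is
\[
\zeta=\inf\{t:\ \text{infinitely many particles are born before time }t\}.
\]
If particles are frozen when they leave $B_R$, the branching rate is bounded and the system stays finite. It follows that the first time $\zeta_R$ at which a particle leaves $B_R$ increases to $\zeta$ as $R\to\infty$.

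By a \emph{solution} of
\begin{equation}\label{kpp}
\partial_tu=\Delta u+Vu(1-u)
\end{equation}
we mean a continuous function $u:[0,\infty)\times\R^d\to[0,1]$ which satisfies \eqref{kpp} for $t>0$ in the sense of distributions. Its derivatives $\partial_tu$ and $\nabla^2u$ are then locally in every $L^p$, $p<\infty$, which justifies the integrations by parts below.

Run the system frozen outside $B_R$ up to time $t$. Let $x_i$ be the positions of its particles and $s_i$ their freezing times, with $s_i=t$ for those which are not frozen. McKean's formula \cite{McK,INW} states that every solution satisfies
\begin{equation}\label{mckean}
1-u(t,x)=\E_x\Big[\prod_i\big(1-u(t-s_i,x_i)\big)\Big],\qquad x\in B_R.
\end{equation}
Conversely, a measurable $[0,1]$-valued function which satisfies \eqref{mckean} for all $R$ is continuous and satisfies \eqref{kpp} for $t>0$. By the branching property, this applies to
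\[
U(t,x)=\pr_x[\zeta\le t]\qquad\text{and}\qquad U^*(t,x)=\pr_x[N_t(B_1)=\infty].
\]
Since $U^*\le U\le\pr_x[\zeta_R\le t]$, both are solutions with initial value $0$.

We also record that, for fixed $s$, almost surely on $\{N_s(B_1)=\infty\}$,
\begin{equation}\label{persist}
N_t(O)=\infty\quad\text{for all $t>s$ and all non-empty open sets $O$.}
\end{equation}
Indeed, take a rational ball and rationals $s<t_1<t_2$. The leftmost line of a particle located in $B_1$ at time $s$ stays in that ball during $[t_1,t_2]$ with probability bounded below, and the Borel--Cantelli lemma applies. In particular $U^*$, like $U$, is non-decreasing in $t$.

\subsection{Principal eigenvalues and fertile balls}

For a locally bounded $W\ge0$, the principal eigenvalue of $\Delta+W$ in $B_r$ is
\[
\Lambda_W(r)=\sup\Big\{\int\big(W\phi^2-|\nabla\phi|^2\big):\ \phi\in H^1_0(B_r),\ \int\phi^2=1\Big\}.
\]
It is continuous and non-decreasing in $r$, and we write $\Lambda=\Lambda_V$. To bound it from above we use Picone's inequality: for positive $h$,
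\begin{equation}\label{picone}
\nabla h\cdot\nabla(\phi^2/h)\le|\nabla\phi|^2 .
\end{equation}

A large eigenvalue may be due to a set so small that no particle finds it. The next definition rules this out. For $r,\lambda\ge1$, we call the pair $(r,\lambda)$ \emph{fertile} if
\[
\Lambda_{(1-g)V}(r)>\lambda\quad\text{for every $g\in H^1(\R^d)$ with $0\le g\le1$ and }\|g\|_{H^1}\le\e^{-r\sqrt\lambda}.
\]
We set
\[
\rho(\lambda)=\inf\{r\ge1:\ (r,\lambda)\text{ is fertile}\}\in[1,\infty].
\]
If $(r,\lambda)$ is fertile, then so is $(r',\lambda')$ whenever $1\le\lambda'\le\lambda$ and $r'\sqrt{\lambda'}\ge r\sqrt\lambda$. Hence $\sqrt\lambda\,\rho(\lambda)$ is non-decreasing.

\subsection{Main result}

A population which grows at rate $\lambda$ spreads at a speed of order $\sqrt\lambda$. This suggests the condition
\begin{equation}\tag{$\mathbf H$}\label{H}
\int_1^\infty\rho(\lambda)\,\lambda^{-3/2}\dd\lambda<\infty .
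\end{equation}
By the monotonicity just noted, \eqref{H} is equivalent to $\sum_{j\ge0}2^{-j}\rho(4^j)<\infty$.

\begin{theo}\label{main}
Let $V:\R^d\to[0,\infty)$ be Borel and locally bounded, and let $x\in\R^d$.

\noindent{\rm(i)} If \eqref{H} fails, then $\zeta=\infty$, $\pr_x$-a.s.

\noindent{\rm(ii)} If \eqref{H} holds, then $\pr_x[\zeta\le t]>0$ for every $t>0$. Moreover, $\pr_x$-a.s., we have $N_t(O)=\infty$ for every $t>\zeta$ and every non-empty open set $O$.
\end{theo}

In most cases of interest the functions $g$ can be ignored.

\begin{cor}\label{eigen}
The condition
\begin{equation}\label{plain}
\int_1^\infty\frac{\dd r}{\sqrt{1\vee\Lambda(r)}}<\infty
\end{equation}
is necessary for explosion. It is also sufficient if $d=1$. In any dimension, it is sufficient if $\log^+\sup_{B_r}V=O\big(r\sqrt{1\vee\Lambda(r)}\,\big)$, and in particular if $V$ grows at most exponentially.
\end{cor}

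\begin{rem}
For $d\ge2$, condition \eqref{plain} alone is not sufficient. Let $V=A_n$ on the ball with centre $(n,0,\dots,0)$ and radius $A_n^{-1/3}$, for $n\ge1$, and $V=0$ elsewhere. Here $(A_n)$ is a rapidly increasing sequence of large powers of $4$. Then $\Lambda(n+1)\ge A_n/2$, so \eqref{plain} holds. Points have zero capacity, so we can choose $A_m$ inductively so large that some $g_m$ with values in $[0,1]$ equals $1$ on the $m$-th ball and has $\|g_m\|_{H^1}\le2^{-m}\e^{-A_{m-1}}$. Taking $g=1\wedge\sum_{m>n}g_m$ shows that $\rho(A_n)\ge\sqrt{A_n}$. Thus \eqref{H} fails.
\end{rem}

The theorem also gives a complete description of the Cauchy problem.

\begin{cor}\label{cauchy}
For every $V$, and every continuous $u_0:\R^d\to[0,1]$ which is not identically $0$, equation \eqref{kpp} has exactly one solution with initial value $u_0$. For $u_0\equiv0$, uniqueness holds if and only if \eqref{H} fails. Under \eqref{H}, the non-zero solutions started from $0$ are exactly the functions $U((t-t_0)^+,x)$, $t_0\ge0$.
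\end{cor}

We finally turn to the lattice. Particles now jump along each edge of $\Z^d$ at rate $1$ and split at rate $V:\Z^d\to[0,\infty)$, and $|\cdot|$ is the $\ell^1$ norm. The case $V(x)=|x|^p$ on $\Z$ of the next result is due to Bocharov and Harris \cite{BH}.

\begin{theo}\label{lattice}
Let $M_n=3\vee\max_{|x|\le n}V(x)$. The branching random walk explodes with positive probability if and only if $\sum_nM_n^{-1}\log M_n<\infty$. In that case, at any given time $t>0$, with positive probability every site holds infinitely many particles.
\end{theo}

\begin{cor}\label{iid}
Let $(\xi_z)_{z\in\Z^d}$ be i.i.d.\ and non-negative, with tail $F(a)=\mathbf P[\xi_0>a]$. For almost every environment, explosion has positive probability
\begin{itemize}
\item on $\Z^d$, with $V(z)=\xi_z$, if and only if $\int_1^\infty F(a)^{-1/d}\,a^{-2}\log a\dd a<\infty$;
\item on $\R^d$, with $V=\xi_z$ on $z+[0,1)^d$, if and only if $\int_1^\infty F(a)^{-1/d}\,a^{-3/2}\dd a<\infty$.
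\end{itemize}
\end{cor}

\begin{rem}
On $\Z^d$, the mean population is finite if and only if $\mathbf E[(\xi_0/\log(3\vee\xi_0))^d]<\infty$; see \cite[Theorem 2.1]{GM}. If $F(a)\sim a^{-d}(\log a)^\gamma$, the mean is thus infinite for $\gamma\ge d-1$, whereas the system explodes only for $\gamma>2d$.
\end{rem}

\section{Truncation, tilting, and starting from zero}

In Sections 3.1 and 3.2 we fix a fertile pair $(r,\lambda)$ with $\lambda\ge4d$, and write
\[
\ell=r\sqrt\lambda,\qquad\delta=r/\sqrt\lambda,\qquad B=B_{2r}.
\]

\subsection{A self-consistent truncation}

We first lower the branching rate until the growth rate is exactly $\lambda$.

\begin{lemma}\label{trunc}
There is a continuous function $h:\R^d\to(0,1]$ such that, with $\widetilde V=(1-h)V\one_{B_r}$,
\begin{equation}\label{eqh}
\Delta h+\widetilde Vh=\lambda h\quad\text{on }\R^d.
\end{equation}
Its mass $m=\int h$ is finite, and
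\[
\int\widetilde Vh=\lambda m,\qquad\int_Bh\ge m/2,\qquad m\ge\e^{-4\ell}.
\]
\end{lemma}

\begin{proof}
We view \eqref{eqh} as a semilinear equation in $h$. The function $1\wedge\e^{-\sqrt\lambda(|x|-r)}$ is a weak supersolution. Taking $g=0$ in the definition of fertility gives $\Lambda(r)>\lambda$. Hence a small multiple of the principal eigenfunction of $\Delta+V$ in $B_r$, extended by $0$, is a weak subsolution lying below the supersolution. Monotone iteration yields a solution $h$ between the two.

Being bounded, $h$ equals $G*(\widetilde Vh)$, where $G$ is the kernel of $(\lambda-\Delta)^{-1}$. So $h$ is positive and continuous, it belongs to $H^2(\R^d)$, and $\lambda m=\int\widetilde Vh$. The probability density $\lambda G$ has second moment $2d/\lambda\le1/2$, so it gives mass at least $1/2$ to $B_1$. Since $\widetilde Vh$ vanishes outside $B_r$, we get $\int_Bh\ge m/2$.

Multiplying \eqref{eqh} by $\phi^2/h$, with $\phi\in C_c^\infty(B_r)$, and using \eqref{picone} shows that $\Lambda_{(1-h)V}(r)\le\lambda$. By fertility, $\|h\|_{H^1}>\e^{-\ell}$. Therefore
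\[
\e^{-2\ell}\le\int\big(|\nabla h|^2+\lambda h^2\big)=\int\widetilde Vh^2\le\lambda m,
\]
and it remains to note that $\lambda\le\ell^2\le\e^{2\ell}$.
\end{proof}

At each split, say at $y$, let us erase the second child and its descendants with probability $1-\widetilde V(y)/V(y)$. What remains is a branching Brownian motion with the bounded rate $\widetilde V$, contained in the original one. We write $\widetilde X_i(t)$ for the positions of its particles.

\subsection{The additive martingale and its spine}

By \eqref{eqh}, the process
\[
\mathcal M_t=\e^{-\lambda t}\sum_ih(\widetilde X_i(t))
\]
is a martingale. Let $\Q_x$ be the law of the truncated system tilted by $\mathcal M_t/h(x)$. We use its classical spine decomposition \cite{CR,LPP,EK}. Under $\Q_x$, a distinguished line $X^*$ is a Markov process with semigroup
\[
Q_tf=\e^{-\lambda t}h^{-1}\e^{t(\Delta+\widetilde V)}(hf).
\]
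It gives birth at rate $2\widetilde V(X^*)$, and the particles born from it start independent untilted copies of the truncated system. The semigroup $Q$ is conservative and symmetric with respect to $h^2\dd x$, so this measure is invariant.

The following estimate is all that we retain from the spine. Its constant does not depend on $V$.

\begin{prop}\label{amplify}
There is $C\ge2$, depending only on $d$, such that for all $x\in B$ and $t\ge0$,
\[
\pr_x\big[N_{\delta+t}(B)\ge\e^{\lambda t-C\ell}\big]\ge\e^{-C\ell}.
\]
\end{prop}

\begin{proof}
Conditioning on the spine and on its birth times, we obtain
\[
\E_y[\mathcal M_t^2]=h(y)\,\Q_y[\mathcal M_t]
=h(y)\Big(\e^{-\lambda t}Q_th(y)+2\int_0^t\e^{-\lambda s}Q_s(\widetilde Vh)(y)\dd s\Big).
\]
Let the ancestor start from the law $\nu=m^{-1}h\dd y$. The invariance of $h^2\dd y$, the bound $h\le1$ and Lemma \ref{trunc} give
\[
\E_\nu[\mathcal M_t^2]\le\frac1m\Big(\int h^3+\frac2\lambda\int\widetilde Vh^3\Big)\le3 .
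\]

Next, let $Z=\e^{-\lambda t}\sum_i(h\one_B)(\widetilde X_i(t))$ if the ancestor starts in $B$, and $Z=0$ otherwise. Then $Z\le\mathcal M_t$. By symmetry and the Cauchy--Schwarz inequality,
\[
m\,\E_\nu[Z]=\int_Bh^2\,Q_t\one_B=\int h^2\,(Q_{t/2}\one_B)^2\ge\frac{(\int_Bh^2)^2}{\int h^2}.
\]
Since $\int h^2\le m$ and $\int_Bh^2\ge m^2/(4|B|)$, we find $\E_\nu[Z]\ge\mu$, where $\mu=m^2/(16|B|^2)$. The Paley--Zygmund inequality yields $\pr_\nu[Z\ge\mu/2]\ge\mu^2/12$. Using $h\le1$ again, we deduce
\[
\int_B\pr_y\big[N_t(B)\ge\mu\e^{\lambda t}/2\big]\dd y\ge m\mu^2/12 .
\]

Finally, for $x\in B$, the position of the leftmost line at time $\delta$ has density at least $(4\pi\delta)^{-d/2}\e^{-4\ell}$ on $B$. We conclude by the branching property at time $\delta$, because $m\ge\e^{-4\ell}$, $\ell\ge2$, and both $r$ and $\delta$ are at most $\ell$.
\end{proof}

\subsection{Solutions started from zero}

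For a continuous function $z:[0,T]\times\R^d\to[0,1]$ and $a\ge1$, we set
\[
Y_a(t)=\int\e^{-2a|x|}z(t,x)^2\dd x,\qquad L_a(t)=-\log Y_a(t).
\]
Let $c_0=\int\e^{-|x|}\dd x\ge1$ and $c_1=\log(2c_0)$. We first compare different values of $a$:
\begin{equation}\label{compare}
L_b(t)\le\frac{3b}a\,\big(L_a(t)+c_1\big),\qquad1\le a\le b .
\end{equation}
To see this, split the integral at radius $R$ to get $Y_a\le\e^{2bR}Y_b+c_0\e^{-aR}$. If $Y_a>0$, choose $R$ so that $aR=L_a+c_1$, which is positive. The last term is then $Y_a/2$, and \eqref{compare} follows.

For $a,r\ge1$ we use the cut-off $\chi=(\e^{-a|x|}-\e^{-ar})^+$. It satisfies
\begin{equation}\label{chi}
\chi\le\e^{-a|x|},\qquad|\nabla\chi|\le a\e^{-a|x|},\qquad0\le\e^{-2a|x|}-\chi^2\le2\e^{-ar}\e^{-|x|}.
\end{equation}

\begin{lemma}\label{energy}
Let $v$ be a difference of two solutions, and $z=v^+$. Suppose that
\[
z\,(\partial_tv-\Delta v)\le Wz^2+f\quad\text{a.e.},
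\]
where $W=W(x)$ and $f=f(t,x)$ are non-negative and locally bounded. If $\Lambda_W(r)\le a^2$, then for $0\le s\le t\le T$,
\[
Y_a(t)\le\Big(Y_a(s)+2c_0\e^{-ar}+2\int_0^T\!\!\int\chi^2f\Big)\,\e^{4a^2(t-s)}.
\]
\end{lemma}

\begin{proof}
We have $\nabla v\cdot\nabla(\chi^2z)=|\nabla(\chi z)|^2-z^2|\nabla\chi|^2$, and $\chi z\in H^1_0(B_r)$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\chi^2z^2
\le\int\big(W(\chi z)^2-|\nabla(\chi z)|^2\big)+\int z^2|\nabla\chi|^2+\int\chi^2f
\le2a^2Y_a+\int\chi^2f .
\]
By \eqref{chi}, $0\le Y_a-\int\chi^2z^2\le2c_0\e^{-ar}$. Integrate in time and apply Gronwall's lemma.
\end{proof}

We apply this twice. The first application says that $U$ grows slowly in the absence of fertility.

\begin{prop}\label{slow}
Take $z=U$ and fix $T>0$. There is a constant $C_T$ such that, whenever $a,r\ge1$ and $(r,a^2)$ is not fertile,
\[
Y_a(t)\le\big(Y_a(s)+C_T\,a\,\e^{-ar}\big)\,\e^{4a^2(t-s)},\qquad0\le s\le t\le T .
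\]
\end{prop}

\begin{proof}
The function $w=1-U$ takes values in $[0,1]$ and satisfies $\partial_tw\le\Delta w$. Multiplying by $\psi^2w$, where $\psi$ is Lipschitz with compact support, gives
\[
\int_0^T\!\!\int\psi^2|\nabla U|^2\le\int\psi^2+4T\int|\nabla\psi|^2 .
\]
Letting $\psi=(\e^{-|x|}-\varepsilon)^+$ and $\varepsilon\to0$, we see that $\int_0^T\!\int\e^{-2|x|}|\nabla U|^2<\infty$.

Now choose $g$ with $0\le g\le1$, $\|g\|_{H^1}\le\e^{-ar}$ and $\Lambda_{(1-g)V}(r)\le a^2$. Since
\[
U(\partial_tU-\Delta U)=VU^2(1-U)\le(1-g)VU^2+g\,VU(1-U),
\]
Lemma \ref{energy} applies with $v=U-0$, $W=(1-g)V$ and $f=gVU(1-U)$. Using the equation once more, $f=g(\partial_tU-\Delta U)$, so that
\[
\int_0^T\!\!\int\chi^2f=\int\chi^2g\,U(T,\cdot)+\int_0^T\!\!\int\nabla(\chi^2g)\cdot\nabla U .
\]
By \eqref{chi}, $\chi^2\le\e^{-|x|}$ and $|\nabla(\chi^2g)|\le\e^{-|x|}(|\nabla g|+2ag)$. The Cauchy--Schwarz inequality and the first paragraph bound the right-hand side by $a\|g\|_{H^1}$ times a constant which does not depend on $a$ or $r$.
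\end{proof}

The second application identifies local and global explosion. The use of $\phi^2/U^*$ as a test function follows Cabr\'e and Martel \cite{CM}.

\begin{prop}\label{same}
If $U^*(t,x)>0$ for all $t>0$ and $x\in\R^d$, then $U^*=U$.
\end{prop}

\begin{proof}
Fix $\eta>0$ and put $W=(1-U^*(\eta,\cdot))V$. Following the leftmost line shows that $U^*(\eta/2,\cdot)\ge\e^{\eta\Delta/4}U^*(\eta/4,\cdot)$. Hence $U^*(\eta/2,x)\ge\e^{-K_0(1+|x|^2)}$ for some $K_0$.

Let $r\ge1$ and $\phi\in C_c^\infty(B_r)$. Multiply the equation for $U^*$ by $\phi^2/U^*$ and integrate over $[\eta/2,\eta]\times\R^d$. By \eqref{picone} and the monotonicity of $U^*$ in time,
\[
\frac\eta2\int\big(W\phi^2-|\nabla\phi|^2\big)\le\int\phi^2\log\frac{U^*(\eta,\cdot)}{U^*(\eta/2,\cdot)}\le K_0(1+r^2)\int\phi^2 .
\]
So there is $K\ge1$ such that $\Lambda_W(r)\le K^2r^2$ for all $r\ge1$.

Let $v(t,x)=U(t,x)-U^*(t+\eta,x)$ and $z=v^+$. Then
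\[
z(\partial_tv-\Delta v)=V\big(1-U(t,\cdot)-U^*(t+\eta,\cdot)\big)z^2\le Wz^2 .
\]
Suppose that $z(s,\cdot)\equiv0$, as is the case for $s=0$. Lemma \ref{energy}, with $f=0$ and $a=Kr$, gives
\[
L_a(t)\ge a^2\big(K^{-1}-4(t-s)\big)-c_1\qquad\text{for all }a\ge K,\ t\ge s .
\]
On the other hand, \eqref{compare} shows that $L_a(t)=O(a)$ unless $z(t,\cdot)\equiv0$. Therefore $z$ vanishes on $[s,s+1/(5K)]$, and by iteration it vanishes everywhere. Letting $\eta\to0$ gives $U\le U^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section, $\rho_j=\rho(4^j)$.

\subsection*{Proof of (ii)}

Assume \eqref{H}, and let $r_j=1+\max_{i\le j}\rho_i$. This sequence is non-decreasing, each pair $(r_j,4^j)$ is fertile, and $\sum2^{-j}r_j<\infty$. With $C$ as in Proposition \ref{amplify}, define
\[
\ell_j=2^jr_j,\qquad K_j=\e^{(C+1)\ell_j},\qquad
\tau_j=2^{-j}r_j+4^{-j}\big(C\ell_j+(C+1)\ell_{j+1}\big).
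\]
Then $\sum\tau_j<\infty$. For large $j$, the proposition says that a particle located in $B_{2r_j}$ has at least $K_{j+1}$ descendants in that ball after time $\tau_j$, with probability at least $\e^{-C\ell_j}$.

Fix $t>0$. Take $n$ so large that this holds for all $j\ge n$, and that
\[
\sum_{j\ge n}\tau_j\le t/4,\qquad\sum_{j\ge n}\exp(-\e^{\ell_j})<1 .
\]
Let $s_n=t/4$, $s_{j+1}=s_j+\tau_j$, and $A_j=\{N_{s_j}(B_{2r_j})\ge K_j\}$.

The event $A_n$ has positive probability. Indeed $V$ is not a.e.\ zero, so the leftmost line may split any prescribed number of times before time $s_n/2$, and the leftmost lines of the resulting particles may all lie in $B_1$ at time $s_n$. On $A_j$, we have at least $K_j$ independent attempts to realize $A_{j+1}$. Given the past at time $s_j$, they all fail with probability at most
\[
(1-\e^{-C\ell_j})^{K_j}\le\exp(-\e^{\ell_j}).
\]
Consequently $A=\bigcap_{j\ge n}A_j$ has positive probability.

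We now bring the particles back. Since $t/2\le t-s_j\le t$, the leftmost line of a particle located in $B_{2r_j}$ at time $s_j$ lies in $B_1$ at time $t$ with probability at least $p_j=\exp(-c\,r_j^2)$, where $c$ depends only on $t$ and $d$. As $2^{-j}r_j\to0$, we have $r_j^2=o(\ell_j)$, and so $K_jp_j\to\infty$. For every $k$, it follows that
\[
\pr_x\big[A\cap\{N_t(B_1)\le k\}\big]\le\pr\big[\mathrm{Bin}(\lceil K_j\rceil,p_j)\le k\big]\longrightarrow0\qquad\text{as }j\to\infty .
\]
Thus $U^*(t,x)\ge\pr_x[A]>0$.

By Proposition \ref{same}, the events $\{N_s(B_1)=\infty\}\subset\{\zeta\le s\}$ have the same probability. Hence, almost surely, $N_s(B_1)=\infty$ for every rational $s>\zeta$. We conclude with \eqref{persist}.

\subsection*{Proof of (i)}

Suppose that $U(T,\cdot)\not\equiv0$ for some $T$. We must prove that $\sum2^{-j}\rho_j<\infty$. The idea is that each scale $j$ requires a time interval of length comparable to $2^{-j}\rho_j$, and that these intervals cannot overlap much.

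Take $z=U$ in Section 3.3, and write $L^{(j)}$ for $L_{2^j}$. This function decreases continuously from $L^{(j)}(0)=\infty$. By \eqref{compare}, $L^{(j)}(T)\le K2^j$ for some constant $K$. Every $\rho_j$ is finite, since otherwise we could let $r\to\infty$ in Proposition \ref{slow}, with $s=0$, and obtain $U(T,\cdot)\equiv0$.

We now write $\ell_j=2^j\rho_j$, so that $\ell_j\ge2^j$. Choose $j_0$ such that, for all $j\ge j_0$,
\[
C_T\,2^j\e^{-\ell_j/2}\le\e^{-\ell_j/4}\qquad\text{and}\qquad\ell_j\ge\max(16\log2,\,12c_1).
\]
It is enough to sum over $J=\{j\ge j_0:\ \rho_j\ge\max(2,8K)\}$. For $j\in J$ we have $L^{(j)}(T)\le\ell_j/8$. So there is an interval $I_j=[s_j,t_j]\subset[0,T]$ along which $L^{(j)}$ decreases from $\ell_j/4$ to $\ell_j/8$.

The pair $(\rho_j/2,4^j)$ is not fertile, and Proposition \ref{slow} yields
\[
\e^{-\ell_j/8}\le2\e^{-\ell_j/4}\exp\big(4^{j+1}|I_j|\big).
\]
Therefore
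\begin{equation}\label{length}
|I_j|\ge2^{-j}\rho_j/64 .
\end{equation}
Next, suppose that $i<j$ belong to $J$ and that $I_i$ meets $I_j$. Applying \eqref{compare} at a common time gives $\ell_j/8\le3\cdot2^{j-i}(\ell_i/4+c_1)\le2^{j-i}\ell_i$, that is,
\begin{equation}\label{overlap}
\rho_j\le8\rho_i .
\end{equation}

Go through $J$ in increasing order, and select an index when its interval is disjoint from those already selected. Let $J'$ be the set of selected indices. For each $j\in J$, there is $i\in J'$ such that $i\le j$ and $I_i$ meets $I_j$. By \eqref{overlap} and \eqref{length},
\[
\sum_{j\in J}2^{-j}\rho_j\le\sum_{i\in J'}8\rho_i\sum_{j\ge i}2^{-j}\le1024\sum_{i\in J'}|I_i|\le1024\,T .
\]
Hence \eqref{H} holds. \qed

\section{Corollaries and the lattice case}

\begin{proof}[Proof of Corollary \ref{eigen}]
Let $\rho^\circ(\lambda)=\inf\{r\ge1:\Lambda(r)>\lambda\}$. By Fubini's theorem, \eqref{plain} is equivalent to \eqref{H} with $\rho^\circ$ in place of $\rho$. Since $\rho^\circ\le\rho$, it is necessary for explosion. We now assume \eqref{plain} and bound $\rho(\lambda)$ for large $\lambda$.

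Let $d=1$. Suppose that $\Lambda(r)>\lambda$, and put $s=\lambda^{-1/2}$. On an interval $I$ of length $s$,
\[
\sup_I\phi^2\le2s\int_I(\lambda\phi^2+\phi'^2).
\]
So one of the intervals $I=[ks,(k+1)s]$ which meet $B_r$ satisfies $\int_IV>1/(2s)$. Let $\phi$ equal $1$ on $I$ and decrease linearly to $0$ over a length $16s$ on each side. Then $\int(V\phi^2/2-\phi'^2)>1/(8s)$ and $\int\phi^2<12s$, whence $\Lambda_{V/2}(r+17s)>\lambda/96$. As $\|g\|_\infty\le\|g\|_{H^1}$ on the line, we get $\rho(\lambda/96)\le\rho^\circ(\lambda)+1$ for large $\lambda$, and \eqref{H} follows.

Now assume the growth condition, in any dimension. For large $\lambda$, the radius $r=\rho^\circ(2\lambda)$ satisfies $\Lambda(r)=2\lambda$. Let $S=\sup_{B_r}V$, and let $\phi\ge0$ be the principal eigenfunction in $B_r$, normalized in $L^2$. From $-\Delta\phi\le S\phi$ we get $\phi\le\e\cdot\e^{\Delta/S}\phi$, and thus $\|\phi\|_\infty\le cS^{d/4}$ with $c=c(d)$. Therefore
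\[
\Lambda_{(1-g)V}(r)\ge2\lambda-\int gV\phi^2\ge2\lambda-cS^{1+d/4}\|g\|_{L^2}.
\]
Since $\log S=O(r\sqrt\lambda)$, the pair $(Kr,\lambda)$ is fertile for some $K$ independent of $\lambda$. So $\rho(\lambda)\le K\rho^\circ(2\lambda)$, and \eqref{H} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cauchy}]
Let $\Pi_t$ be the product of $1-u_0(y)$ over the positions $y$ of all particles alive at time $t$. Letting $R\to\infty$ in \eqref{mckean}, we see that every solution with initial value $u_0$ satisfies
\[
\E_x[\Pi_t;\,\zeta>t]\le1-u(t,x)\le\E_x[\Pi_t].
\]
Moreover, $1-\E_x[\Pi_t;\,\zeta>t]$ is such a solution, by the branching property. If $u_0\not\equiv0$, then Theorem \ref{main} shows that $\Pi_t=0$ a.s.\ on $\{\zeta<t\}$. Also $\pr_x[\zeta=t]=0$, because $U$ is continuous. So the two bounds agree, the solution is unique, and it satisfies $u\ge U$.

If $u_0\equiv0$, the first bound reads $u\le U$. This gives uniqueness when \eqref{H} fails. Under \eqref{H}, the delayed copies of $U$ are non-zero solutions. Conversely, let $u$ be a non-zero solution started from $0$, and $t_0=\inf\{t:u(t,\cdot)\not\equiv0\}$. Then $u(t_0+\cdot,\cdot)\le U$. By the previous paragraph, $u(s+\cdot,\cdot)\ge U$ along a sequence of times $s\downarrow t_0$. Hence $u(t_0+\cdot,\cdot)=U$.
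\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Suppose first that the series diverges. Given an integer $n(0)\ge|x|$, define a piecewise linear function $n$ by
\[
n'(t)=(2d+1)\frac{M(t)}{\log M(t)},\qquad M(t)=M_{\lfloor n(t)\rfloor}.
\]
It is finite at all times. Let $\Phi(t,y)=M(t)^{|y|-n(t)}$, and consider the region $|y|\le n(t)$. There, $\Phi$ does not increase at the jump times of $M$, and between these times
\[
\partial_t\Phi+\Delta\Phi+V\Phi\le\big(-(2d+1)M+2dM+M\big)\Phi=0 .
\]
So the sum of $\Phi$ over all particles is a supermartingale until the first time $\sigma$ at which a particle leaves the region. At that time it is at least $1$. Thus $\pr_x[\sigma<\infty]\le3^{|x|-n(0)}$. There is no explosion on $\{\sigma=\infty\}$, and we let $n(0)\to\infty$.

Now let $R_j=\min\{|y|:V(y)>4^j\}$. For $M\ge3$, the ratio $M^{-1}\log M$ is comparable to the sum of $j4^{-j}$ over those $j\ge1$ with $4^j\ge M$. Hence the series converges if and only if
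\begin{equation}\label{latsum}
\sum_jj4^{-j}R_j<\infty .
\end{equation}
Assume this, and let $y_j$ be a site which realizes $R_j$. For large $j$, put
\[
r_j=1+R_j,\qquad\ell_j=jr_j,\qquad\delta_j=4^{-j}r_j,\qquad\lambda_j=4^j-2d .
\]
A random walk started at distance $k\le2r_j$ from $y_j$ is at $y_j$ at time $\delta_j$ with probability at least
\[
\e^{-2d\delta_j}\delta_j^k/k!\ge\e^{-2d\delta_j}(4^{-j}/2)^{2r_j}.
\]
The descendants which never leave $y_j$ dominate a linear birth and death process with rates $4^j$ and $2d$. Its additive martingale has mean $1$ and second moment at most $4$. The Paley--Zygmund inequality therefore gives the conclusion of Proposition \ref{amplify}, with parameters $\lambda_j,\ell_j,\delta_j$ and with $B=\{|y|\le r_j\}$.

We repeat the construction of the event $A$ in Section 4, with $K_j=\e^{(C+1)\ell_j}$ and
\[
\tau_j=\delta_j+\big(C\ell_j+(C+1)\ell_{j+1}\big)/\lambda_j ,
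\]
which is summable by \eqref{latsum}. For large $j$ we have $r_j\le4^j$. So the probability of going from a point of $\{|y|\le r_j\}$ to a given site, in a given time in $[t/2,t]$, is at least $\exp(-r_j\log r_j-O(r_j))\ge\e^{-2\ell_j}$. Since $K_j\e^{-2\ell_j}\to\infty$, that site holds infinitely many particles at time $t$, a.s.\ on $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iid}]
Bounded rates do not explode, so we may assume that $q_j=F(4^j)$ is positive for all $j$. Let $R_j=\min\{|z|:\xi_z>4^j\}$. On the lattice, the criterion is \eqref{latsum}.

In the continuum, the bound $\Lambda(r)\le\sup_{B_r}V$ gives $R_j\le c\,\rho(4^j)$. Conversely, testing with a product of sines on a unit cube where $V>4^{j+1}$ gives $\rho(4^j)\le R_{j+1}+c$ for large $j$. Here and below, $c$ depends only on $d$. So the criterion is $\sum2^{-j}R_j<\infty$.

It remains to study $\Sigma=\sum w_j(1+R_j)$, for $w_j=j4^{-j}$ or $w_j=2^{-j}$. By independence and by a union bound respectively,
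\[
\mathbf E[1+R_j]\le c\,q_j^{-1/d},\qquad\mathbf P\big[1+R_j\le\theta q_j^{-1/d}\big]\le c\,\theta^d\quad(\theta>0).
\]
If $\sum w_jq_j^{-1/d}<\infty$, the first bound shows that $\Sigma<\infty$ a.s. Conversely, suppose that $D=\{\Sigma\le k\}$ has positive probability for some $k$. The second bound gives $\mathbf E[(1+R_j)\one_D]\ge c_Dq_j^{-1/d}$ with $c_D>0$, and so $\sum w_jq_j^{-1/d}\le k/c_D$. Since $F$ is monotone, these two series converge together with the corresponding integrals in the statement.
\end{proof}

\end{document}
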